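\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tZ}{\widetilde{Z}}

\title[Correspondences and cohomology]{Correspondences and Cohomology of Hypersurfaces and Finite Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
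We bound the Lefschetz number of an effective correspondence on a smooth projective variety in terms of polar classes, in every characteristic. We apply the bound to a smooth variety $X$ of dimension at least two which is either a hypersurface section of degree at least three of an arbitrary smooth projective variety, or a cyclic covering of a projective space other than a quadric. In both cases the diagonal is the only effective $\QQ$-cycle in its numerical class. Consequently every surjective morphism onto $X$, and in particular every automorphism, is determined by its action on cohomology. Wild coverings and coverings of other varieties are treated as well. The proof uses neither deformation theory nor lifting to characteristic zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Torelli theorem produces an isomorphism of varieties from a suitable isomorphism of their cohomology. Its uniqueness part is the statement that automorphisms act faithfully on cohomology. An automorphism acts through its graph, so one may ask the same for every morphism, and indeed for every effective correspondence.

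\begin{question}\label{question}
Let $X$ be a smooth projective variety. Is the diagonal $\Delta\subset X\times X$ the only effective $\QQ$-cycle which is numerically equivalent to $\Delta$?
\end{question}

If so, we call the diagonal \emph{strongly rigid}. This is the strong numerical rigidity of Lehmann and Ottem \cite{LO}, who studied it mainly for surfaces.

For a curve of genus at least two the answer is yes, because $\Delta^2<0$. This is the classical reason why maps onto such a curve are determined by their action on homology, see \cite{Mar}. In higher dimension two distinct subvarieties can have negative intersection number, and faithfulness has been proved one family at a time. For $K3$ surfaces we refer to \cite[Chapter 15]{Huy}. Hypersurfaces and complete intersections in projective space are treated by Javanpeykar and Loughran \cite{JL} and by Chen, Pan and Zhang \cite{CPZ}. Lyu and Pan \cite{LP} treat cyclic coverings of projective spaces of degree prime to the characteristic. They lift a cohomologically trivial automorphism to characteristic zero and deform it to a very general covering.

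Throughout, the ground field is algebraically closed of arbitrary characteristic, and $\Ho^*$ is $\ell$-adic cohomology for a prime $\ell$ different from the characteristic. Varieties are irreducible. Our main theorem is the following.

\begin{theorem}\label{M1}
Let $W\subset\PP^N$ be a smooth projective variety. Let $X$ be a smooth variety of dimension $n\geq2$ of one of the following kinds.
\begin{enumerate}[\rm(a)]
\item $X$ is a complete intersection in $W$ of hypersurfaces, one of which has degree $d\geq3$.
\item $X$ is a simple covering of $W$ of type $(k,m)$ with $km\geq3$; for instance, a $k$-fold cyclic covering associated with $\OO_W(m)$. If $(k,m)=(2,2)$, assume that $W$ is a linear space.
\end{enumerate}
Then the diagonal of $X$ is strongly rigid.
\end{theorem}

Simple coverings are defined in Definition \ref{def:cover}; the characteristic may divide $k$. The degree $3$ cannot be lowered, as quadrics show. The conclusion also fails for an intersection of two quadrics in $\PP^6$, although its automorphisms act faithfully (Remark \ref{rk:sharp}).

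\begin{theorem}\label{M2}
Let $X$ be as in Theorem \ref{M1} and let $Y$ be a projective variety. Two surjective morphisms $Y\to X$ which induce the same map $\Ho^*(X)\to\Ho^*(Y)$ are equal. If $W$ is a linear space, then $\mathrm{Aut}(X)$ acts faithfully on $\Ho^n(X)$.
\end{theorem}

This contains the two main theorems of \cite{LP}. In characteristic zero the first assertion is immediate when the canonical map of $X$ is birational. Here $X$ may be Fano or Calabi--Yau, and the morphisms may be wild or inseparable. Over $\CC$ we also obtain a Torelli theorem for irreducible correspondences (Theorem \ref{torelli}) and a bound of de Franchis type (Theorem \ref{franchis}).

Everything rests on an inequality valid for every embedded variety. Let $H$ be the hyperplane class of $X\subset\PP^N$, let $\delta_i$ be the polar classes, and let $d_i=\delta_i\cdot H^{n-i}$ be the polar degrees. Write $p_1,p_2$ for the projections of $X\times X$, and put $H_i=p_i^*H$ and $h_j(x,y)=x^j+x^{j-1}y+\dots+y^j$.

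\begin{theorem}\label{M3}
Let $X\subset\PP^N$ be a smooth projective variety of dimension $n\geq1$. Every $n$-dimensional subvariety $Z\neq\Delta$ of $X\times X$ satisfies
\[
(-1)^n\,Z\cdot\Delta\ \leq\sum_{\substack{2\leq j\leq n\\ j\ \mathrm{even}}} Z\cdot h_j(H_1,H_2)\cdot p_1^*\delta_{n-j}.
\]
In particular, the diagonal is strongly rigid if
\[
d_n>2d_{n-1}+4d_{n-3}+6d_{n-5}+\cdots.
\]
\end{theorem}

For a curve, the last condition says exactly that the genus is at least two.

The idea of the proof is to attach to a point $(x,y)$ of $Z$ the line through $x$ and $y$. This defines a morphism from the blow-up of the diagonal to a Grassmannian. The excess intersection of $Z$ with $\Delta$ is then an alternating sum, and each term is bounded on both sides by the positivity of Schubert classes. Positivity on the blow-up of the diagonal was used for surfaces in \cite{LO}. Chern classes of globally generated bundles were used to bound finite morphisms in \cite{ARV} and \cite{Bea}.

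Section 2 reduces coverings to divisors and collects the numerical estimates. Section 3 proves Theorem \ref{M3}. In Section 4 we refine the inequality for divisors, analyse the cases of equality and prove Theorem \ref{M1}. Section 5 contains the applications. We do not settle the type $(2,2)$ over a nonlinear base.

\section{Finite Coverings and Polar Classes}

Let $X\subset\PP(V)$ be a smooth projective variety of dimension $n$, where $\PP(V)$ is the space of lines in $V$. The bundle $\cP_X$ of first principal parts of $\OO_X(1)$ is dual to the bundle of affine tangent spaces. It is a quotient of $V^\vee\otimes\OO_X$, and it fits in an exact sequence
\[
0\to\Omega^1_X(1)\to\cP_X\to\OO_X(1)\to0 .
\]
The \emph{polar classes} are $\delta_i=c_i(\cP_X)$. Let $e(X)=\Delta^2$ be the Euler characteristic. The class $c_n(\Omega^1_X)$ is the part of degree $n$ of $c(\Omega^1_X(1))/(1+H)$, so
\begin{equation}\label{euler}
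(-1)^ne(X)=\sum_{j=0}^n(-1)^j(j+1)\,d_{n-j}.
\end{equation}
If $X$ is not linear, its Gauss map is finite by Zak's theorem \cite[Chapter I]{Zak}, so $\delta_1$ is ample.

\begin{definition}\label{def:cover}
Let $W\subset\PP^N$ be a smooth projective variety, and let $k\geq2$ and $m\geq1$. A \emph{simple covering of type $(k,m)$} is a divisor in the total space of $\OO_W(m)$ with equation
\[
w^k+a_1w^{k-1}+\dots+a_k=0,\qquad a_i\in\Ho^0(W,\OO_W(im)),
\]
where $w$ is the tautological section. It is cyclic if $a_1=\dots=a_{k-1}=0$.
\end{definition}

\begin{definition}\label{def:pres}
A \emph{presentation of degree $d$} of $X\subset\PP(V)$ is an exact sequence of vector bundles
\[
0\to\OO_X(1-d)\to\EE\to\cP_X\to0
\]
with $\EE$ globally generated. Given such a sequence, we put
\[
q=d-1,\qquad \eps_i=c_i(\EE),\qquad D_r=H^r\cdot\eps_{n-r}\quad(0\leq r\leq n).
\]
\end{definition}

Thus $D_r\geq0$, $D_n=\deg X>0$, and
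\begin{equation}\label{polar}
\delta_i=\sum_{l=0}^i(qH)^{i-l}\eps_l .
\end{equation}
For integers $k$ and $d$ we set
\[
u_r=\frac{q^{r+1}+(-1)^r}{d},\qquad e_r=(-1)^r(r+1)+(k-1)u_r .
\]
In case (a) of Theorem \ref{M1} put $k=d$ and $m=1$, and in case (b) put $d=km$. In both cases $\OO_X(1)$ denotes the pull-back of $\OO_W(1)$.

\begin{lemma}\label{model}
Let $X$ be as in Theorem \ref{M1}. There are a smooth embedded projective variety $X'$ with a presentation of degree $d$, and a finite flat morphism $\rho:X'\to X$ of degree $m$, such that:
\begin{enumerate}[\rm(i)]
\item $\OO_{X'}(1)=\rho^*\OO_X(1)$, and $\EE$ is pulled back from $X$;
\item $(-1)^ne(X)=\frac1d\sum_{r=0}^ne_rD_r$, with $D_r$ computed on $X'$;
\item either $\eps_1$ is ample, or $\EE$ is trivial and $X'$ is a hypersurface of degree $d$ in a linear space. In case (b) the second alternative holds when $W$ is linear.
\end{enumerate}
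\end{lemma}

\begin{proof}
In case (a) take $X'=X$. Let $d,b_1,\dots,b_c$ be the degrees of the equations. The kernel of $\cP_W|_X\to\cP_X$ is $\OO(1-d)\oplus\bigoplus\OO(1-b_i)$. Let $\EE$ be the quotient of $\cP_W|_X$ by $\bigoplus\OO(1-b_i)$. Then $\eps_1=c_1(\cP_W)+\sum(b_i-1)H$, which gives (iii).

In case (b) let $T$ be the total space of $\OO_X(1)$, with tautological section $z$, and let $x_0,\dots,x_N$ be the coordinates of $\PP^N$. The section $w$ and the monomials of degree $m$ in $z,x_0,\dots,x_N$ embed $T$ in a projective space. By Bertini's theorem a general hyperplane section
\[
X'=\{w=P(z,x)\}\subset T
\]
is smooth. The coefficient of $z^m$ in $P$ is nonzero, so $X'\to X$ is finite and flat of degree $m$. Eliminating $w$ identifies $X'$ with the divisor
\[
P^k+a_1P^{k-1}+\dots+a_k=0
\]
in the total space of $\OO_W(1)$. That space is the projective cone over $W$ in $\PP^{N+1}$ with its vertex removed. So $X'$ is an ample divisor on the cone, hence connected, and its normal bundle is $\OO(d)$. Let $\EE$ be the restriction of the bundle of principal parts of the cone. It is the pull-back of $\cP_W\oplus\OO_W$. This gives the presentation, (i) and (iii).

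In both cases the conormal sequence of $X$ gives
\[
c(\Omega^1_X(1))=\frac{c(\EE)\,(1-(m-1)H)}{(1+H)(1-qH)}.
\]
Since $k(1-(m-1)t)=(1-qt)+(k-1)(1+t)$, we have
\[
\frac{k\,(1-(m-1)t)}{(1+t)^2(1-qt)}=\frac1{(1+t)^2}+\frac{k-1}{(1+t)(1-qt)}=\sum_{r\geq0}e_rt^r .
\]
Finally $\int_XH^r\eps_{n-r}=D_r/m$, and (ii) follows.
\end{proof}

We shall compare $e_r$ with the numbers
\[
M_0=M_1=0,\qquad M_2=3,\qquad M_3=2(q-1),
\]
\[
M_r=(q-1)\Bigl(q^{r-3}+\sum_{\substack{4\leq j<r\\ j\ \mathrm{even}}}j\,q^{r-j-1}\Bigr)+
\begin{cases}r+1,&r\geq4\text{ even},\\ 0,&r\geq5\text{ odd}.\end{cases}
\]

\begin{lemma}\label{numbers}
Suppose that $(k,d)=(3,3)$, or that $k\geq2$ and $d\geq4$. Then $e_r\geq dM_r$ for $r\leq1$. For $r\geq2$ we have $e_r>dM_r$, with the following exceptions:
\begin{itemize}
\item $e_r=dM_r$ for $(k,d,r)=(3,3,2),\ (3,3,3),\ (2,4,3)$;
\item $e_r<dM_r$ for $(k,d,r)=(2,4,2)$.
\end{itemize}
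\end{lemma}

\begin{proof}
We have $e_0=k$ and $e_1=(k-1)(d-2)-2\geq0$. For $r\geq4$ the large parenthesis in $M_r$ is at most $q^{r-3}S$, where
\[
S=1+4q^{-2}+6q^{-4}+\dots=\frac{2}{(1-q^{-2})^2}-1 .
\]

Let $k=d=3$. For $r=2,3,4,5$ the pairs $(e_r,dM_r)$ are $(9,9)$, $(6,6)$, $(27,21)$, $(36,24)$. Here $S=23/9$, so for $r\geq6$
\[
e_r-dM_r\geq\Bigl(\frac43-\frac{23}{24}\Bigr)2^r-2(r+1)>0 .
\]

Let $q\geq3$. Since $e_r$ increases strictly with $k$, it suffices to take $k=2$. For $r=2,3,4$ the difference $e_r-dM_r$ equals
\[
q^2-4q+1,\qquad (q-1)(q^2-2q-1)-4,\qquad q^4-2q^3+q^2-5q+1 .
\]
These are $-2,0,22$ for $q=3$, and they are positive for $q\geq4$. Finally $S\leq49/32$ and $u_r\geq\frac94q^{r-1}-1$. So for $r\geq5$
\[
e_r-dM_r\geq\frac{23}{32}\,q^{r-1}-1-(q+2)(r+1)>0 .\qedhere
\]
\end{proof}

\section{An Inequality for Correspondences}\label{sec:ineq}

In this section $X\subset\PP(V)$ is any smooth projective variety of dimension $n\geq1$. Let $\beta:B\to X\times X$ be the blow-up of $\Delta$, with exceptional divisor $E=\PP(T_X)$. We omit pull-backs to $B$ from the notation. The classes $\delta_i$ and $\eps_i$ are always pulled back from the \emph{first} factor.

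The Pl\"ucker coordinates of $x\wedge y$ generate the ideal of $\Delta$. Hence there is a morphism
\[
\lambda:B\to\mathrm{Gr}(2,V)
\]
which sends a pair of distinct points to their secant line and a point of $E$ to the corresponding tangent line. Let $\cS\subset V\otimes\OO_B$ be the tautological bundle. It has the subbundle $\OO(-H_1)$, and $c_1(\cS^\vee)=H_1+H_2-E$. So the Chern roots of $\cS^\vee$ are
\[
H_1\qquad\text{and}\qquad K=H_2-E .
\]
The Schur classes of $\cS^\vee$ are $s_{a,b}=(H_1K)^bh_{a-b}(H_1,K)$ for $a\geq b\geq0$. Write $s_a=s_{a,0}$. In particular
\begin{equation}\label{schur}
s_{j,1}=H_1(s_j-H_1^j)\quad(j\geq1),\qquad s_{2,2}=H_1^2K^2 .
\end{equation}

We use the following standard fact, valid in all characteristics \cite[Example 12.1.7]{Ful}. It holds because general translates of Schubert varieties meet a given subvariety properly.

\begin{lemma}\label{positive}
On a projective variety, a product of Schur classes (for instance Chern classes) of globally generated bundles has nonnegative degree on every effective cycle of the appropriate dimension.
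\end{lemma}

Put $\theta_j=h_j(H_1,H_2)-s_j$, so that $\theta_0=0$. Since $E\cdot H_1=E\cdot H_2$, we have
\begin{equation}\label{step}
\theta_j-H_1\theta_{j-1}=H_2^j-K^j=E\cdot s_{j-1}.
\end{equation}
By induction,
\begin{equation}\label{theta}
\theta_j=E\cdot\sum_{i=0}^{j-1}s_iH_1^{j-1-i}.
\end{equation}

\begin{proposition}\label{formula}
In the Chow ring of $B$,
\[
(-1)^n\beta^*[\Delta]=\sum_{j=1}^n(-1)^j\,\theta_j\,\delta_{n-j}.
\]
\end{proposition}

\begin{proof}
Let $Q=T_X/\OO_E(E)$ be the excess bundle on $E$, of rank $n-1$. By the key formula \cite[Proposition 6.7]{Ful}, $\beta^*[\Delta]$ is the push-forward of $c_{n-1}(Q)$. On $E$ we have subbundles $\OO(-H)\subset\cS\subset\cP_X^\vee$, with
\[
\cP_X^\vee/\OO(-H)=T_X(-H),\qquad \cS/\OO(-H)=\OO_E(E-H).
\]
Therefore $Q(-H)=\cP_X^\vee/\cS$. It follows that $c_{n-1}(Q)=\sum_ic_i(Q(-H))H^{n-1-i}$ is the part of degree $n-1$ of
\[
\frac{c(\cP_X^\vee)}{(1-H)\,c(\cS)} .
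\]
We have $c(\cS)^{-1}=\sum s_i$ and $c_i(\cP^\vee_X)=(-1)^i\delta_i$. Now apply (\ref{theta}).
\end{proof}

\begin{lemma}\label{reduce}
If the diagonal is not strongly rigid, it is numerically equivalent to an effective $\QQ$-cycle of which it is not a component.
\end{lemma}

\begin{proof}
Write $\Delta\equiv a\Delta+Z$, where $Z$ is nonzero and effective and does not have $\Delta$ as a component. Taking degrees gives $a<1$. Then $\Delta\equiv Z/(1-a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{M3}]
Let $\tZ\subset B$ be the strict transform of $Z$. It is not contained in $E$, so $\tZ\cdot E$ is an effective cycle. By Lemma \ref{positive}, formula (\ref{theta}) and the definition of $\theta_j$,
\[
0\leq\tZ\cdot\theta_j\,\delta_{n-j}\leq Z\cdot h_j(H_1,H_2)\,\delta_{n-j}.
\]
We have $Z\cdot\Delta=\tZ\cdot\beta^*[\Delta]$. In Proposition \ref{formula}, use the lower bound for odd $j$ and the upper bound for even $j$. This proves the inequality.

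The inequality is linear in $Z$. If the diagonal is not strongly rigid, Lemma \ref{reduce} therefore gives
\[
(-1)^ne(X)\leq 3d_{n-2}+5d_{n-4}+\cdots .
\]
By (\ref{euler}) this means $d_n\leq2d_{n-1}+4d_{n-3}+\cdots$.
\end{proof}

\section{Rigidity of the Diagonal}

To reach degree three we use the classes $s_{j,1}$ and $s_{2,2}$ as well. We keep the notation of Section \ref{sec:ineq}.

\begin{definition}
Suppose that $X\subset\PP(V)$ has a presentation of degree $d$. An effective $\QQ$-cycle $Z$ of dimension $n$ on $X\times X$ is \emph{balanced} if $\Delta$ is not one of its components and
\[
Z\cdot H_1^aH_2^b\,\eps_{n-a-b}=D_{a+b}\qquad(a,b\geq0,\ a+b\leq n).
\]
\end{definition}

\begin{proposition}\label{refined}
Suppose that $X\subset\PP(V)$ has a presentation of degree $d\geq3$, and let $Z$ be balanced. Then
\[
(-1)^nZ\cdot\Delta\leq\sum_{r=0}^nM_rD_r .
\]
The inequality is strict in each of the following cases:
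\begin{enumerate}[\rm(i)]
\item $n=2$;
\item $n=3$ and $\eps_1$ is ample;
\item $n=3$ and $X$ contains no plane.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tZ$ be the strict transform of $Z$. For $0\leq j\leq r\leq n$ put
\[
A_{r,j}=\tZ\cdot\theta_j\,H_1^{r-j}\eps_{n-r},\qquad \Sigma_r=\sum_{j=1}^r(-1)^jq^{r-j}A_{r,j}.
\]
By Proposition \ref{formula} and (\ref{polar}), $(-1)^nZ\cdot\Delta=\sum_r\Sigma_r$. We show that $\Sigma_r\leq M_rD_r$ for every $r$.

By (\ref{step}) and Lemma \ref{positive},
\begin{equation}\label{monotone}
0=A_{r,0}\leq A_{r,1}\leq\dots\leq A_{r,r}.
\end{equation}
Since $Z$ is balanced, (\ref{schur}) and (\ref{step}) give
\begin{align}
A_{r,r}&=(r+1)D_r-\tZ\cdot s_r\,\eps_{n-r}\leq(r+1)D_r,\label{top}\\
A_{r,j}&=jD_r-\tZ\cdot s_{j,1}H_1^{r-j-1}\eps_{n-r}\leq jD_r&&(1\leq j<r),\label{middle}\\
A_{r,2}-A_{r,1}&=D_r-\tZ\cdot s_{2,2}H_1^{r-4}\eps_{n-r}\leq D_r&&(r\geq4).\label{second}
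\end{align}
In $\Sigma_r$, group the terms $j$ and $j+1$ for each even $j$ with $2\leq j<r$. By (\ref{monotone}) their sum is at most $(q-1)q^{r-j-1}A_{r,j}$. The terms left over are $-q^{r-1}A_{r,1}\leq0$ and, for even $r$, the term $A_{r,r}$. For $r\geq4$, (\ref{second}) gives
\[
-q^{r-1}A_{r,1}+(q-1)q^{r-3}A_{r,2}\leq(q-1)q^{r-3}D_r .
\]
Bounding the other terms by (\ref{top}) and (\ref{middle}), we obtain $\Sigma_r\leq M_rD_r$ in all cases.

Suppose now that equality holds in the proposition. Then $\Sigma_r=M_rD_r$ for all $r$. Recall that $s_j$ has degree zero on an irreducible $j$-dimensional family of lines exactly when the lines sweep out a variety of dimension at most $j$.

(i) Equality for $r=2$ gives $\tZ\cdot s_2=0$. Since $Z\cdot H_1^2>0$, some component of $Z$ dominates the first factor. Its lines sweep out an irreducible surface which contains $X$, so $X$ is covered by lines. On the other hand $K_X=\delta_1-3H=\eps_1+(d-4)H$. Hence every line $L\subset X$ has $K_X\cdot L\geq-1$, and so $L^2<0$. This is a contradiction.

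(ii) Equality for $r=2$ gives $\tZ\cdot s_2\,\eps_1=0$. For large $a$ the class $a\eps_1-H$ is globally generated, so $\tZ\cdot s_2H_1=0$. But (\ref{schur}) gives $\tZ\cdot s_2H_1\geq Z\cdot H_1^3>0$.

(iii) Equality for $r=3$ gives $A_{3,1}=0$ and $A_{3,2}=A_{3,3}=2D_3$. By (\ref{middle}) and (\ref{step}), this means
\[
\tZ\cdot s_{2,1}=0,\qquad \tZ\cdot E\,H_1^2=0,\qquad \tZ\cdot E\,s_1H_1=2D_3,\qquad \tZ\cdot E\,s_2=0 .
\]
Thus $\tZ\cdot E\,s_{1,1}=2D_3>0$. So there are a component $\tZ_0$ of $\tZ$ and an irreducible surface $F\subset\tZ_0\cap E$ with $F\cdot s_{1,1}>0$ and $F\cdot s_2=0$. Then $\lambda(F)$ is a two-dimensional family of lines which sweeps out a surface. Hence it is the family of all lines in a plane $\Pi$.

Suppose that $\lambda(\tZ_0)$ has dimension three. The class $s_{1,1}$ is represented by the set of lines in a general hyperplane. This set has codimension two and meets $\lambda(F)$, so it meets $\lambda(\tZ_0)$ in a nonempty curve. Since $s_1$ is ample on the Grassmannian and $s_1s_{1,1}=s_{2,1}$, we get $\tZ_0\cdot s_{2,1}>0$, which is impossible.

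Therefore $\lambda(\tZ_0)=\lambda(F)$. So the threefold $\beta(\tZ_0)$ lies in $(X\cap\Pi)\times(X\cap\Pi)$. This forces $\Pi\subset X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{M1}]
Suppose that the diagonal is not strongly rigid, and let $Z\equiv\Delta$ be as in Lemma \ref{reduce}. Take $\rho:X'\to X$ as in Lemma \ref{model}, and put
\[
Z'=\frac1m(\rho\times\rho)^*Z .
\]
This cycle is effective, and the diagonal $\Delta'$ of $X'$ is not one of its components. By Lemma \ref{model}(i) and the projection formula, $Z'$ is balanced. Since $(\rho\times\rho)_*\Delta'=m\Delta$, we also have $Z'\cdot\Delta'=Z\cdot\Delta=e(X)$. Lemma \ref{model}(ii) and Proposition \ref{refined} now give
\begin{equation}\label{final}
\sum_{r=0}^n(e_r-dM_r)\,D_r\leq0 .
\end{equation}
If $n\leq3$, the inequality is strict. This follows from Lemma \ref{model}(iii), because a smooth hypersurface of degree $d\geq3$ in $\PP^4$ contains no plane.

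Assume that $(k,d,n)\neq(2,4,2)$. If $(k,d)=(2,4)$, then $W$ is linear, so $D_r=0$ for $r<n$. Thus every term of (\ref{final}) is nonnegative, by Lemma \ref{numbers}. If $n\geq4$, the term $r=n$ is positive. We have a contradiction for every $n$.

If $(k,d,n)=(2,4,2)$, then $X$ is a del Pezzo surface of degree two. Contracting a $(-1)$-curve gives a birational morphism $\sigma$ onto a smooth cubic surface $X_0$, for which the theorem has just been proved. Hence $(\sigma\times\sigma)_*Z$ is the diagonal of $X_0$. But $\sigma\times\sigma$ is an isomorphism over the generic point of that diagonal. So $\Delta$ is a component of $Z$, a contradiction.
\end{proof}

\begin{remark}\label{rk:sharp}
Let $X\subset\PP^6_\CC$ be a smooth intersection of two quadrics. By \cite{Reid}, its primitive cohomology has an orthonormal basis $v_1,\dots,v_7$ such that the $64$ planes $\Lambda\subset X$ have the classes
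\[
\tfrac14H^2+\tfrac12(\pm v_1\pm\dots\pm v_7),
\]
with an even number of minus signs. It follows that
\[
\Delta\equiv\frac14\sum_{i\neq2}H^i\times H^{4-i}+\frac1{16}\sum_\Lambda\Lambda\times\Lambda .
\]
So the diagonal is not strongly rigid, although $\mathrm{Aut}(X)$ acts faithfully on cohomology \cite{CPZ}.
\end{remark}

\section{Morphisms and Automorphisms}

\begin{proof}[Proof of Theorem \ref{M2}]
Let $f,g:Y\to X$ be surjective with $f^*=g^*$. A general point of $Y$ lies on an $n$-dimensional subvariety $Y'$ which $f$ maps onto $X$, say with degree $a>0$. For $\alpha,\alpha'\in\Ho^*(X)$ we have
\[
\int_{Y'}f^*\alpha\cup g^*\alpha'=\int_{Y'}f^*(\alpha\cup\alpha')=a\int_X\alpha\cup\alpha' .
\]
By the K\"unneth formula and Poincar\'e duality, the effective cycle $(f,g)_*[Y']$ has the cohomology class of $a\Delta$. By Theorem \ref{M1} it equals $a\Delta$. So $f=g$ on $Y'$, and hence on $Y$.

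Suppose that $W$ is linear. The variety $X'$ of Lemma \ref{model} is then a complete intersection in a projective space, and $\Ho^*(X)$ injects into $\Ho^*(X')$. So the cohomology of $X$ outside degree $n$ is spanned by powers of $H$. Let $g$ be an automorphism which acts trivially on $\Ho^n(X)$. If $n=2$, then $g$ fixes $H$. If $n\geq3$, then $g^*H$ is a positive multiple of $H$ of the same degree, so again $g$ fixes $H$. Thus $g$ acts trivially on $\Ho^*(X)$, and $g=\mathrm{Id}_X$.
\end{proof}

In the rest of the section the ground field is $\CC$. Strong rigidity also gives an existence statement of Torelli type.

\begin{theorem}\label{torelli}
Let $X$ be as in Theorem \ref{M1}, and let $Y$ be a smooth projective variety of dimension $n$. Let $\varphi:\Ho^*(Y,\QQ)\to\Ho^*(X,\QQ)$ be an isomorphism of graded rings which preserves the class of a point. Suppose that a positive multiple of $\varphi$ is induced by an irreducible subvariety $Z\subset X\times Y$. Then $Z$ is the graph of an isomorphism $X\to Y$, and this is the only isomorphism which induces $\varphi$.
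\end{theorem}

\begin{proof}
Let $p_X,p_Y$ be the projections. For some $a>0$ we have
\begin{equation}\label{class}
\int_Zp_X^*\alpha\cup p_Y^*\alpha'=a\int_X\alpha\cup\varphi(\alpha')
\end{equation}
for all $\alpha$ and $\alpha'$. In particular $Z$ has degree $a$ over both factors.

Let $A$ be an ample class on $Y$. Then $\varphi(A)$ is the class of a $\QQ$-divisor. Put $D=p_Y^*A-p_X^*\varphi(A)$. Since $\varphi$ is multiplicative, (\ref{class}) gives $[Z]\cup D=0$. Hence
\[
Z\cdot D\,L^{n-1}=Z\cdot D^2L^{n-2}=0
\]
for an ample class $L$ on $X\times Y$. By the Hodge index theorem in the form \cite[Theorem 9.6.3]{Kle}, $D$ is numerically trivial on $Z$. So a curve in $Z$ contracted by $p_X$ would also be contracted by $p_Y$. Therefore $Z$ is finite over $X$. By symmetry it is finite over $Y$.

The composition of $Z$ with its transpose is thus given by a proper intersection. It is an effective cycle on $X\times X$, its support is the image of $Z\times_YZ$, and its class is $a^2[\Delta]$. By Theorem \ref{M1} the support is $\Delta$. So $Z\to Y$ is injective and $a=1$. Both projections of $Z$ are now finite and birational onto smooth varieties, hence isomorphisms. Uniqueness follows from Theorem \ref{M2}.
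\end{proof}

Proposition \ref{refined} shows that the actions of distinct morphisms are far apart. This allows us to count morphisms by a packing argument, as Kani did for curves \cite{Kan}. The bound does not depend on their degree.

\begin{theorem}\label{franchis}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\geq4$, with $n\geq2$. Let $Y$ be a smooth projective variety of dimension $n$, and let $A\in\Ho^2(Y,\QQ)$ be an ample class. There are at most $3^{\,b_n(X)b_n(Y)}$ morphisms $f:Y\to X$ with $f^*H=A$.
\end{theorem}

\begin{proof}
All these morphisms have degree $a=A^n/d$. Let $P_X$ and $P_Y$ be the middle primitive real cohomology groups for $H$ and $A$. Then $P_X$ has dimension $b=qu_n$, and each $f^*$ is a morphism of Hodge structures $P_X\to P_Y$. By the Hodge--Riemann relations, the space of such morphisms is Euclidean for
\[
\langle\psi,\psi'\rangle=\frac1{ab}\,\mathrm{Tr}(\psi^\dagger\psi'),
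\]
where $\dagger$ is the adjoint for the cup products. Each $f^*$ is a unit vector.

If $f\neq g$, the cycle $Z=\frac1a(f,g)_*[Y]$ is balanced for the presentation with $\EE$ trivial. The Lefschetz trace formula gives
\[
Z\cdot\Delta=n+1+(-1)^n\,b\,\langle f^*,g^*\rangle .
\]
By Proposition \ref{refined},
\[
b\,\langle f^*,g^*\rangle\leq dM_n-(-1)^n(n+1).
\]
If $(d,n)\neq(4,2)$, Lemma \ref{numbers} with $k=2$ bounds the right side by $u_n=b/q$. If $(d,n)=(4,2)$, the right side is $9$ and $b=21$. In all cases $\langle f^*,g^*\rangle\leq\frac12$.

So the open balls of radius $\frac12$ centred at the vectors $f^*$ are disjoint. They lie in a ball of radius $\frac32$, in a space of dimension at most $b_n(X)b_n(Y)$. Comparing volumes gives the bound.
\end{proof}

\begin{thebibliography}{ARV99}

\bibitem[ARV99]{ARV} E. Amerik, M. Rovinsky and A. Van de Ven, \emph{A boundedness theorem for morphisms between threefolds}, Ann. Inst. Fourier 49 (1999).

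\bibitem[Bea01]{Bea} A. Beauville, \emph{Endomorphisms of hypersurfaces and other manifolds}, Int. Math. Res. Not. (2001).

\bibitem[CPZ24]{CPZ} X. Chen, X. Pan and D. Zhang, \emph{Automorphism and cohomology II: Complete intersections}, Internat. J. Math. 35 (2024).

\bibitem[Ful98]{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Huy16]{Huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[JL17]{JL} A. Javanpeykar and D. Loughran, \emph{The moduli of smooth hypersurfaces with level structure}, Manuscripta Math. 154 (2017).

\bibitem[Kan86]{Kan} E. Kani, \emph{Bounds on the number of non-rational subfields of a function field}, Invent. Math. 85 (1986).

\bibitem[Kle05]{Kle} S. Kleiman, \emph{The Picard scheme}, in: Fundamental algebraic geometry, Math. Surveys Monogr. 123, Amer. Math. Soc., 2005.

\bibitem[LO18]{LO} B. Lehmann and J. C. Ottem, \emph{Positivity of the diagonal}, Adv. Math. 335 (2018).

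\bibitem[LP17]{LP} R. Lyu and X. Pan, \emph{Remarks on automorphism and cohomology of finite cyclic coverings of projective spaces}, arXiv preprint, 2017.

\bibitem[Mar78]{Mar} H. H. Martens, \emph{Observations on morphisms of closed Riemann surfaces}, Bull. London Math. Soc. 10 (1978).

\bibitem[Rei72]{Reid} M. Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, Cambridge, 1972.

\bibitem[Zak93]{Zak} F. L. Zak, \emph{Tangents and secants of algebraic varieties}, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
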